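\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof That the Geometric Mechanism\\ Is Optimal for Monotone Decision Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agency that publishes a count under differential privacy must decide how to randomize it. Schmutte and Yoder show that if respondents are anonymous and the data user's decision problem is monotone, no private mechanism serves the user better than the \emph{geometric mechanism}. We give a short, self-contained proof of this theorem in its full generality. The proof rests on one inequality: in a monotone problem, adding weight to low states and adding weight to high states are substitutes. Applying it once at each value of the count bounds the value of any output by a linear function of its likelihoods. Summed over outputs, the bound is exactly the value of the geometric mechanism.
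\end{abstract}

\section{Introduction}

Agencies that publish counts, such as the number of infections in a county, protect the people being counted by randomizing what they report. Differential privacy specifies how much protection is required. It leaves open how the report should be randomized, and this choice matters to anyone who acts on the report.

\citet{SY} settle the choice for a large class of users. Suppose that the data are binary, the prior is symmetric across respondents, and the user's problem is \emph{monotone}, so that higher counts call for higher actions. Their Theorem 3 states that adding two-sided geometric noise to the count is then optimal among all differentially private mechanisms.

Their proof has several layers. It recasts the problem as a choice among distributions of posteriors, and uses concavification and the extreme points of the privacy polytope to find an optimum with finite support. It shows that the geometric mechanism dominates this optimum in a new relation, uniform-peaked relative risk (UPRR) dominance. It then constructs two auxiliary experiments on $[0,1]$ from quantiles, proves that they are ranked by the accuracy order of \citet{Lehmann}, and concludes with Proposition 9 of \citet{QS}.

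We give a proof that needs none of these tools and invokes no outside result. It bounds the value of each output separately. The idea is already visible with two respondents, in a comparison that Schmutte and Yoder also use as an illustration.

\begin{example}[Two Respondents]\label{Ex:Two}
Let $\epsilon$ be the privacy loss and $q=e^{-\epsilon}$. Describe an output by the vector $x$ of its probabilities when the count is $0$, $1$ and $2$, and let $V(x)$ be its contribution to the user's expected payoff. If we pool equivalent outputs, the geometric mechanism has three:
\[
\tfrac{1}{1+q}(1,q,q^2),\qquad \tfrac{1-q}{1+q}(q,1,q),\qquad \tfrac{1}{1+q}(q^2,q,1).
\]
A rival mechanism reports whether the count is central or extreme, with outputs $\frac{1}{1+q}(q,1,q)$ and $\frac{1}{1+q}(1,q,1)$. Since $V$ is positively homogeneous, the geometric mechanism is at least as good as its rival exactly when
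\[
V(1,q,1)+V(q^2,q,q^2)\;\le\; V(1,q,q^2)+V(q^2,q,1).
\]
To read this inequality, start from $(q^2,q,q^2)$. Raising the first entry to $1$ argues for a lower action, and raising the last entry to $1$ argues for a higher one. The user cannot move both ways at once. So the two changes together add no more to $V$ than the sum of what they add separately.
\end{example}

Lemma \ref{L:Sub} establishes this substitution inequality in every monotone problem. With $N$ respondents, we apply it once at each pair of neighboring counts and add up the results (Proposition \ref{P:Bound}). The optimality of the geometric mechanism follows (Theorem \ref{T:Geo}). Although we no longer need Schmutte and Yoder's theorem on UPRR dominance, the same argument proves it too (Theorem \ref{T:UPRR}).

\paragraph{Related Literature}
The model and both theorems are due to \citet{SY}. Our contribution is the proof. The first step, which averages over orderings of the respondents, is a version of the symmetrization behind their Theorem 2.

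The geometric mechanism comes from \citet{GRS}. They prove it optimal for losses that increase with the distance between the action and the count, by analyzing the vertices of a linear program. \citet{GS} simplify that proof and extend it to minimax users. They expand each output's likelihood vector in the basis supplied by the geometric mechanism, and show that some optimal mechanism has only nonnegative coefficients. Our linear bound can be read as the same expansion, but we prove it for every private output, whatever the signs of the coefficients. \citet{AS} derive uniformly most powerful private tests for binomial data, a problem with two actions.

Our argument also draws on monotone comparative statics. The proof of Lemma \ref{L:Sub} begins by replacing two wrongly ordered actions with a single compromise. This is the two-action case of a device that \citet{QS} use to compare experiments. The comparison of actions that we deduce from it is a form of their result on likelihood ratio shifts, in the tradition of \citet{KR}. We prove both from the definition. The lemma itself is an ordinal relative of the fact that maximization preserves supermodularity \citep{Topkis}.

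Finally, \citet{KOV} treat the value of a private mechanism as a sum of sublinear functions of its likelihood vectors, as we do. Certifying optimality with a linear upper bound is standard in information design \citep[e.g.,][]{DM}.

Section \ref{S:Setting} sets out the model. Section \ref{S:Like} expresses the designer's problem in terms of likelihoods, and Section \ref{S:Mono} solves it. The proofs are in Appendix \ref{S:Proofs}.

\section{Setting}\label{S:Setting}

We use the binary-data model of \citet{SY}, in which a designer publishes information for the benefit of a decision maker.

\paragraph{Data}
A \emph{database} is a vector $\theta\in\{0,1\}^N$. Its \emph{count}, or \emph{state}, is $\omega_\theta=\sum_n\theta_n$, which lies in $\Omega=\{0,\dots,N\}$. The database is drawn from a full-support prior $\beta_0$, and $\mu_0$ denotes the resulting distribution of the count. Respondents are \emph{anonymous} if $\beta_0$ is invariant under permutations of the entries.

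\paragraph{Mechanisms and Privacy}
A \emph{mechanism} $\pi$ assigns to each database a distribution $\pi(\cdot|\theta)$ on a countable set $S$ of outputs. We discard outputs that never occur. Fix $\epsilon>0$ and write $q=e^{-\epsilon}$. The mechanism is \emph{$\epsilon$-differentially private}, or $\epsilon$-DP \citep{DMNS}, if
\[
\pi(s|\theta')\ge q\,\pi(s|\theta)\quad\text{for all $s$ and all $\theta,\theta'$ that differ in one entry.}
\]
The \emph{$\epsilon$-geometric mechanism} has $S=\mathbb Z$ and $\pi(s|\theta)=\frac{1-q}{1+q}\,q^{|s-\omega_\theta|}$. It is $\epsilon$-DP because changing one entry changes the exponent by one.

\paragraph{The Decision Maker}
The decision maker sees the output and chooses an action from a nonempty compact set $A\subset\mathbb R$. His payoff $u(a,\omega)$ is continuous in $a$. His problem is \emph{monotone} if his payoffs form an interval dominance order family \citep{QS}. That is, for all states $\omega'<\omega''$ and actions $a'<a''$,
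\begin{equation}\label{E:IDO}
a''\text{ maximizes }u(\cdot,\omega')\text{ on }A\cap[a',a'']
\quad\Longrightarrow\quad u(a'',\omega'')\ge u(a',\omega''),
\end{equation}
and the last inequality is strict if also $u(a'',\omega')>u(a',\omega')$. Supermodular and single-crossing payoffs are special cases.

\paragraph{The Designer's Objective}
Among $\epsilon$-DP mechanisms, the designer maximizes the decision maker's expected payoff,
\[
W(\pi)=\sum_{s\in S}\ \max_{a\in A}\ \sum_\theta\beta_0(\theta)\,\pi(s|\theta)\,u(a,\omega_\theta).
\]
She may use mechanisms that depend on the whole database, and not only on the count.

\section{Data Publication in Terms of Likelihoods}\label{S:Like}

For $x\in\mathbb R^\Omega$, define
\[
U(a,x)=\sum_{\omega\in\Omega}\mu_0(\omega)\,x(\omega)\,u(a,\omega),\qquad V(x)=\max_{a\in A}U(a,x).
\]
As a maximum of linear functions, $V$ is \emph{sublinear}: $V(\alpha x+\gamma y)\le\alpha V(x)+\gamma V(y)$ and $V(\alpha x)=\alpha V(x)$ for $\alpha,\gamma\ge0$. The \emph{likelihood} of an output $s$ is the vector $x_s(\omega)=\Pr(s\mid\omega_\theta=\omega)$. We write $\one$ for the vector of ones, and let $K$ be the set of strictly positive vectors $x$ with
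\[
q\,x(k)\le x(k+1)\le q^{-1}x(k)\qquad(0\le k<N).
\]

\begin{lem}[Likelihoods of Private Mechanisms]\label{L:Like}
If respondents are anonymous and $\pi$ is $\epsilon$-DP, then every $x_s$ lies in $K$, $\sum_s x_s=\one$, and $W(\pi)=\sum_sV(x_s)$.
\end{lem}

The reason is that switching respondents from $0$ to $1$ in a random order passes through the prior's conditional distribution at each count, changing one entry at a time. This is the only place where anonymity is used.

\section{Optimal Publication in Monotone Problems}\label{S:Mono}

\subsection{The Substitution Inequality}

Monotonicity enters the argument only through the next lemma. Products and ratios of vectors are taken entry by entry.

\begin{lem}[Low and High Weights Are Substitutes]\label{L:Sub}
Suppose that the decision problem is monotone. Let $g\in\mathbb R^\Omega$ be strictly positive, and let $\ell,r\ge0$ be such that $\ell/g$ is nonincreasing and $r/g$ is nondecreasing. Then
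\[
V(g+\ell+r)+V(g)\le V(g+\ell)+V(g+r).
\]
\end{lem}

For intuition, take the two actions that are optimal on the left-hand side. Use the lower one at $g+\ell$ and the higher one at $g+r$. This reassignment cannot reduce the total payoff.

\subsection{A Linear Bound and the Geometric Mechanism}

For $k\in\Omega$, let $g_k(\omega)=q^{|\omega-k|}$. Every likelihood of the geometric mechanism is a multiple of some $g_k$.

\begin{prop}[A Linear Bound on the Value of an Output]\label{P:Bound}
If the decision problem is monotone, then every $x\in K$ satisfies $V(x)\le L(x)$, where $L$ is the linear function
\[
L(x)=x(0)V(g_0)+\sum_{k=0}^{N-1}\bigl(x(k+1)-q\,x(k)\bigr)\,\frac{V(g_{k+1})-qV(g_k)}{1-q^2}.
\]
\end{prop}

To see why, start from $x(0)g_0$, which falls as fast as privacy allows, and turn it into $x$ one state at a time. Each step adds weight above some state $k$. By Lemma \ref{L:Sub}, the step would add at least as much value if the weight below $k$ were as small as privacy allows. But then the resulting vector would be a nonnegative combination of $g_k$ and $g_{k+1}$, and sublinearity bounds its value.

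Because the likelihoods of any mechanism add up to $\one$, the proposition bounds the designer's payoff by $L(\one)$. The geometric mechanism attains this bound.

\begin{thm}[Optimality of Geometric Noise; Schmutte and Yoder's Theorem 3]\label{T:Geo}
If respondents are anonymous and the decision problem is monotone, then the $\epsilon$-geometric mechanism maximizes $W$ among all $\epsilon$-DP mechanisms.
\end{thm}

\subsection{UPRR Dominance}

Theorem \ref{T:Geo} does not depend on this subsection, which applies the method beyond privacy. A \emph{finite experiment} is a finite family of strictly positive vectors in $\mathbb R^\Omega$ that sum to $\one$. Say that $(f_s)$ \emph{UPRR-dominates} $(x_t)$ if each $f_s$ has a peak $p_s\in\Omega$ such that, for every $t$, the ratio $f_s/x_t$ is nondecreasing on $\omega\le p_s$ and nonincreasing on $\omega\ge p_s$.\footnote{\citet{SY} state the definition and the theorem for finitely supported distributions $\tau$ of full-support posteriors with mean $\mu_0$. To translate, give the posterior $\mu$ the likelihood $\tau(\mu)\,\mu/\mu_0$.}

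\begin{thm}[The Value of UPRR Dominance; Schmutte and Yoder's Theorem 4]\label{T:UPRR}
If the decision problem is monotone and the finite experiment $(f_s)$ UPRR-dominates the finite experiment $(x_t)$, then $\sum_sV(f_s)\ge\sum_tV(x_t)$.
\end{thm}

Here we replace $q$ and $q^{-1}$ with bounds on the successive ratios of the $x_t$. The resulting linear function lies above $V$ at each $x_t$, and, up to a vanishing error, below $V$ at each $f_s$.

\section{Conclusion}

The optimality of the geometric mechanism follows from one inequality about the decision maker's value function and a telescoping sum. The proof also isolates what is needed from his payoffs, namely the compromise action in Step 1 of the proof of Lemma \ref{L:Sub}.

Such a compromise can exist when \eqref{E:IDO} fails. Suppose that $A=\Omega$ and that, for each $\omega$, the payoff is a nonincreasing function of $|a-\omega|$. Then the point of $[a',a'']$ nearest to $j$ serves as the action $c$ in that step, and the rest of the proof is unchanged. The same argument therefore covers the loss functions of \citet{GRS} as well.

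\begin{thebibliography}{99}\small

\bibitem[Awan and Slavkovi\'c(2018)]{AS}
\textsc{Awan, J., and A. Slavkovi\'c} (2018): ``Differentially Private Uniformly Most Powerful Tests for Binomial Data,'' \emph{Advances in Neural Information Processing Systems}, 31. arXiv:1805.09236.

\bibitem[Dworczak and Martini(2019)]{DM}
\textsc{Dworczak, P., and G. Martini} (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127, 1993--2048.

\bibitem[Dwork et al.(2006)]{DMNS}
\textsc{Dwork, C., F. McSherry, K. Nissim, and A. Smith} (2006): ``Calibrating Noise to Sensitivity in Private Data Analysis,'' \emph{Theory of Cryptography Conference}, 265--284.

\bibitem[Ghosh et al.(2012)]{GRS}
\textsc{Ghosh, A., T. Roughgarden, and M. Sundararajan} (2012): ``Universally Utility-Maximizing Privacy Mechanisms,'' \emph{SIAM Journal on Computing}, 41, 1673--1693.

\bibitem[Gupte and Sundararajan(2010)]{GS}
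\textsc{Gupte, M., and M. Sundararajan} (2010): ``Universally Optimal Privacy Mechanisms for Minimax Agents,'' \emph{ACM Symposium on Principles of Database Systems}. arXiv:1001.2767.

\bibitem[Kairouz et al.(2016)]{KOV}
\textsc{Kairouz, P., S. Oh, and P. Viswanath} (2016): ``Extremal Mechanisms for Local Differential Privacy,'' \emph{Journal of Machine Learning Research}, 17. arXiv:1407.1338.

\bibitem[Karlin and Rubin(1956)]{KR}
\textsc{Karlin, S., and H. Rubin} (1956): ``The Theory of Decision Procedures for Distributions with Monotone Likelihood Ratio,'' \emph{Annals of Mathematical Statistics}, 27, 272--299.

\bibitem[Lehmann(1988)]{Lehmann}
\textsc{Lehmann, E. L.} (1988): ``Comparing Location Experiments,'' \emph{Annals of Statistics}, 16, 521--533.

\bibitem[Quah and Strulovici(2009)]{QS}
\textsc{Quah, J. K.-H., and B. Strulovici} (2009): ``Comparative Statics, Informativeness, and the Interval Dominance Order,'' \emph{Econometrica}, 77, 1949--1992.

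\bibitem[Schmutte and Yoder(2022)]{SY}
\textsc{Schmutte, I. M., and N. Yoder} (2022): ``Information Design for Differential Privacy,'' arXiv:2202.05452. We refer to the revised version, which treats interval dominance order families.

\bibitem[Topkis(1998)]{Topkis}
\textsc{Topkis, D. M.} (1998): \emph{Supermodularity and Complementarity}, Princeton University Press.

\end{thebibliography}

\appendix
\section{Proofs}\label{S:Proofs}

\noindent\textit{Notation.} We write $\one_{<j}$ and $\one_{\ge j}$ for the indicator vectors of $\{\omega<j\}$ and $\{\omega\ge j\}$. All maxima over actions exist by continuity and compactness.

\subsubsection*{The Geometric Mechanism}

\begin{proof}[\bf Proof of Lemma \ref{L:Like} (Likelihoods of Private Mechanisms)]
Order the respondents uniformly at random, and let $\theta^k$ be the database in which exactly the first $k$ of them have entry $1$. Then $\theta^k$ is uniform on the databases with count $k$, so anonymity gives $x_s(k)=E[\pi(s|\theta^k)]$. Since $\theta^k$ and $\theta^{k+1}$ differ in one entry,
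\[
q\,\pi(s|\theta^k)\le\pi(s|\theta^{k+1})\le q^{-1}\pi(s|\theta^k).
\]
Taking expectations gives the inequalities that define $K$. As $x_s\ne0$, they also make $x_s$ strictly positive. Clearly $\sum_sx_s=\one$, and grouping databases by their count gives $W(\pi)=\sum_sV(x_s)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{L:Sub} (Low and High Weights Are Substitutes)]
\emph{Step 1: A compromise action.} We claim that for all actions $a'\le a''$ and all $j\in\Omega$,
\begin{equation}\label{E:Comp}
U(a'',g\one_{<j})+U(a',g\one_{\ge j})\le V(g).
\end{equation}
Let $c$ maximize $u(\cdot,j)$ on $A\cap[a',a'']$. For $\omega\ge j$ we have $u(c,\omega)\ge u(a',\omega)$, by the choice of $c$ and \eqref{E:IDO}. For $\omega<j$ we have $u(c,\omega)\ge u(a'',\omega)$. Otherwise a maximizer $d$ of $u(\cdot,\omega)$ on $A\cap[c,a'']$ would satisfy $u(d,\omega)>u(c,\omega)$, and the strict form of \eqref{E:IDO} would give $u(d,j)>u(c,j)$, contrary to the choice of $c$. So the left side of \eqref{E:Comp} is at most $U(c,g)\le V(g)$.

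\emph{Step 2: Reassigning actions.} Let $a$ be optimal at $g+\ell+r$, and let $b$ be optimal at $g$.

If $a\le b$, apply \eqref{E:Comp} with $(a',a'')=(a,b)$. Since $V(g)=U(b,g)$, this gives $U(a,g\one_{\ge j})\le U(b,g\one_{\ge j})$ for every $j$. Because $r/g$ is nonnegative and nondecreasing, $r$ is a nonnegative combination of the vectors $g\one_{\ge j}$. Hence $U(a,r)\le U(b,r)$, and
\[
U(a,g+\ell+r)+U(b,g)\le U(a,g+\ell)+U(b,g+r)\le V(g+\ell)+V(g+r).
\]

If $a>b$, then \eqref{E:Comp} with $(a',a'')=(b,a)$ gives $U(a,g\one_{<j})\le U(b,g\one_{<j})$ for every $j$. Also $U(a,g)\le U(b,g)$. Since $\ell$ is a nonnegative combination of $g$ and the vectors $g\one_{<j}$, we get $U(a,\ell)\le U(b,\ell)$. The last display then holds with $\ell$ and $r$ interchanged.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:Bound} (A Linear Bound on the Value of an Output)]
For $i\le j$ in $\Omega$, let $x^{i,j}$ agree with $x$ from $i$ to $j$ and decay geometrically on either side:
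\begin{equation}\label{E:Cut}
x^{i,j}(\omega)=
\begin{cases}
x(i)\,g_i(\omega),&\omega\le i,\\
x(\omega),&i\le\omega\le j,\\
x(j)\,g_j(\omega),&\omega\ge j.
\end{cases}
\end{equation}
Fix $k<N$, and put $g=x^{k,k}=x(k)g_k$, $\ell=x^{0,k}-g$ and $r=x^{k,k+1}-g$. Then $g+\ell+r=x^{0,k+1}$. The ratio $\ell/g$ vanishes on $\omega\ge k$. It is nonincreasing on $\omega\le k$ because $x(\omega+1)\le q^{-1}x(\omega)$. The ratio $r/g$ vanishes on $\omega\le k$, and equals the constant $x(k+1)/(q\,x(k))-1\ge0$ on $\omega>k$. So Lemma \ref{L:Sub} gives
\begin{equation}\label{E:Step}
V(x^{0,k+1})-V(x^{0,k})\le V(x^{k,k+1})-x(k)V(g_k).
\end{equation}
Next, $x^{k,k+1}=\alpha g_k+\gamma g_{k+1}$, where
\[
\alpha=\frac{x(k)-q\,x(k+1)}{1-q^2}\ge0,\qquad \gamma=\frac{x(k+1)-q\,x(k)}{1-q^2}\ge0.
\]
Indeed, the two sides agree at $k$ and $k+1$, and both shrink by the factor $q$ at each step outward. By sublinearity and $x(k)=\alpha+q\gamma$, the right side of \eqref{E:Step} is at most $\gamma\,\bigl(V(g_{k+1})-qV(g_k)\bigr)$. Summing over $k$, with $x^{0,0}=x(0)g_0$ and $x^{0,N}=x$, yields $V(x)\le L(x)$.
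\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:Geo} (Optimality of Geometric Noise)]
By Lemma \ref{L:Like} and Proposition \ref{P:Bound}, every $\epsilon$-DP mechanism satisfies
\[
W(\pi)=\sum_sV(x_s)\le\sum_sL(x_s)=L(\one)=\frac{V(g_0)+V(g_N)}{1+q}+\frac{1-q}{1+q}\sum_{k=1}^{N-1}V(g_k).
\]
Under the geometric mechanism, an output $k$ with $0<k<N$ has likelihood $\frac{1-q}{1+q}g_k$. The likelihoods of the outputs $s\le0$ are multiples of $g_0$ that sum to $\frac1{1+q}g_0$. Those of the outputs $s\ge N$ are multiples of $g_N$ that sum to $\frac1{1+q}g_N$. So its value is the right side of the display.
\end{proof}

\subsubsection*{UPRR Dominance}

\begin{proof}[\bf Proof of Theorem \ref{T:UPRR} (The Value of UPRR Dominance)]
\emph{Step 1: General bounds.} Fix numbers $0<m_k<M_k$ for $0\le k<N$. In this proof, $K$ is the set of strictly positive $x$ with $m_k\le x(k+1)/x(k)\le M_k$ for all $k$. Likewise, $g_p$ is the vector with $g_p(p)=1$ whose ratio $g_p(k+1)/g_p(k)$ is $M_k$ for $k<p$ and $m_k$ for $k\ge p$. Put
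\[
L(x)=x(0)V(g_0)+\sum_{k=0}^{N-1}\bigl(x(k+1)-m_kx(k)\bigr)\Delta_k,\qquad
\Delta_k=\frac{M_kV(g_{k+1})-V(g_k)}{M_k-m_k}.
\]
Note that $g_k=M_kg_{k+1}$ on $\omega\le k$ and $g_k=m_kg_{k+1}$ on $\omega>k$.

For $x\in K$, define $x^{i,j}$ by \eqref{E:Cut}. Then $x/g_k$ is nonincreasing on $\omega\le k$, and $x^{k,k+1}/x^{k,k}$ is a constant no less than $1$ on $\omega>k$. So Lemma \ref{L:Sub} again gives \eqref{E:Step}. Moreover,
\[
x^{k,k+1}=(x(k)-\gamma)g_k+\gamma M_kg_{k+1},\qquad \gamma=\frac{x(k+1)-m_kx(k)}{M_k-m_k}\in[0,x(k)].
\]
Sublinearity and summation give $V\le L$ on $K$, as before.

At $x=g_p$, the terms of $L$ with $k\ge p$ vanish, and those with $k<p$ equal $x(k+1)V(g_{k+1})-x(k)V(g_k)$. Hence $L(g_p)=V(g_p)$. Finally, $M_kg_{k+1}-g_k=(M_k-m_k)\,g_{k+1}\one_{\ge k+1}$, so
\begin{equation}\label{E:Bounded}
|\Delta_k|\le\max_{a\in A}|U(a,g_{k+1}\one_{\ge k+1})|.
\end{equation}

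\emph{Step 2: The reverse inequality.} Suppose that $f(k+1)\ge M_kf(k)$ for $k<p$ and $f(k+1)\le m_kf(k)$ for $k\ge p$. Then $y=g_p-\delta f$ lies in $K$ for small $\delta>0$. Indeed, the constraints that bind at $g_p$ are preserved by these inequalities, and the others are slack. Therefore
\[
L(y)+\delta L(f)=L(g_p)=V(g_p)\le V(y)+\delta V(f)\le L(y)+\delta V(f),
\]
and so $L(f)\le V(f)$.

\emph{Step 3: Comparing the experiments.} For $\rho\in(0,1)$, choose
\[
m_k=\rho\,\min_t\frac{x_t(k+1)}{x_t(k)},\qquad M_k=\rho^{-1}\max_t\frac{x_t(k+1)}{x_t(k)},
\]
where the factor $\rho$ ensures that $m_k<M_k$. Write $L_\rho$ for the resulting linear function. Every $x_t$ lies in $K$. By UPRR dominance, $f_s^\rho(\omega)=\rho^{|\omega-p_s|}f_s(\omega)$ satisfies the hypothesis of Step 2 with $p=p_s$. Since $\sum_tx_t=\one=\sum_sf_s$,
\[
\sum_tV(x_t)\le L_\rho(\one)\le\sum_sV(f_s^\rho)+\sum_sL_\rho(f_s-f_s^\rho).
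\]
Let $\rho\uparrow1$. Each $m_k$ and $M_k$ has a positive limit, so the coefficients of $L_\rho$ stay bounded by \eqref{E:Bounded}. Since $f_s^\rho\to f_s$ and $V$ is continuous, the right side tends to $\sum_sV(f_s)$.
\end{proof}

\end{document}
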